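# Exact solvability of the elliptic spin Calogero–Moser systems for all simple Lie algebras and all initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-C. Li solved the elliptic spin Calogero–Moser system of $sl(N,\mathbb C)$ in theta functions under two genericity assumptions. We solve it for every simple Lie algebra, every initial condition and every flow of the hierarchy. We also determine the maximal domain of the solutions in complex time, their monodromy and the nature of their singularities. The same method solves the spinless elliptic system of every reduced root system.

## 1. Introduction

In [LX], Li and Xu attached a spin Calogero–Moser (CM) system to each classical dynamical r-matrix with spectral parameter of a complex simple Lie algebra $\mathfrak g$. These systems become integrable after reduction at the zero level of the momentum map $J$ of a Cartan subgroup $H$. Using a factorization method, Li [L] solved the rational and trigonometric systems for all $\mathfrak g$. His result in the elliptic case, [L, Theorem 5.2.6], is narrower. It is proved for $sl(N,\mathbb C)$, with an indication that the other classical algebras can be treated alike. It also assumes that the spectral curve is smooth and that the spin variable has distinct eigenvalues. Our purpose is to remove these restrictions.

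Liouville integrability for all $\mathfrak g$ was later proved by Li and Nie [LN]. For $gl(N,\mathbb C)$, Ben-Zvi and Nevins [BN] described the flows in terms of sheaves on possibly singular spectral curves. Sheinman [S] studied the inverse problem for Hitchin systems of types $B$, $C$, $D$, and the survey [ShW] discusses the obstructions met by the usual theta function methods for simple groups. To our knowledge, there has been no solution formula for the exceptional algebras, or for arbitrary initial data in any family of simple Lie algebras.

For every $\mathfrak g$, every initial point of $J^{-1}(0)$ and every flow of the hierarchy, we prove the following.

(a) The factorization problem and the equations of motion are solved by an explicit entire function $\tau(u,t)$ and a matrix of companion functions. These are finite expressions in Riemann theta functions of smooth curves and their derivatives (Theorems 3.2.2 and 4.1.1).

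(b) The solution can be continued along a path in the complex $t$-plane if and only if the path avoids the zeros of one explicit entire function. Modulo $H$, all singularities are algebraic, and the invariant functions of the solution are meromorphic in the whole plane (Theorem 4.2.1 and Corollary 4.2.2).

The only remaining hypothesis is $J=0$. In rank at least two, (b) fails on every other level of $J$ (Remark 4.2.3). As a further application we solve the spinless elliptic CM system of every reduced root system. For type $A$ the solution is due to Krichever [K2], and the meromorphy of the symmetric elliptic functions of the positions was proved by Gavrilov and Perelomov [GP]. Theorem 5.1 extends both results.

Our approach is to work in a representation and to put the initial Lax matrix in Jordan form over the normalized components of its spectral curve. The factorization problem then becomes a square linear system on a finite-dimensional space of Baker–Akhiezer functions, and $\tau$ is its determinant. We introduce an auxiliary variable $u$, whose residues recover the Cartan subalgebra in which the solution is diagonal.

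Several ingredients are borrowed. Baker–Akhiezer functions and the description of particles as zeros in an auxiliary variable come from [K1], [K2]. Tau functions as determinants, and singular curves as finite sets of linear conditions, are familiar from [SW]; see [BH] for recent work on theta functions of singular curves. Formula (3.2.1) is of the type found in [F]. An auxiliary twist like ours occurs in the isomonodromic problem of [DDG]. The final diagonalization is in the spirit of the projection method [OP].

The paper is organized as follows. Section 2 recalls the Lax equations and turns the factorization problem into a linear problem. Section 3 solves that problem in theta functions. Section 4 treats the spin systems and Section 5 the spinless ones.

We close by comparing the form of the answer with that in [KBBT] and [L]. There a single theta function suffices, because the curve is smooth. Our $\tau$ is in general a sum of several terms, whose shape depends on the Jordan type of the initial Lax matrix. As in [L], one quadrature is needed for the $H$-gauge of the unreduced spin variable. The reduced system needs none.

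## 2. Lax equations and the factorization problem

### 2.1. Lax operators and Hamiltonian equations

Let $\mathfrak g$ have rank $N$, Killing form $(\cdot,\cdot)$, Cartan subalgebra $\mathfrak h$ and root system $\Delta$. Normalize the root vectors by $(e_\alpha,e_{-\alpha})=1$. Let $G$ be the simply connected group, $W=N(H)/H$ the Weyl group, and $\Pi_{\mathfrak h}$ the orthogonal projection onto $\mathfrak h$.

Let $\wp,\zeta,\sigma$ be the Weierstrass functions of $\Lambda=2\omega_1\mathbb Z+2\omega_2\mathbb Z$. Put $\Sigma=\mathbb C/\Lambda$, $\eta_i=\zeta(\omega_i)$ and
$$\Phi(x,z)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}=\frac1z+\zeta(x)+O(z).$$
Then $\Phi(x,z+2\omega_i)=e^{2\eta_ix}\Phi(x,z)$.

Let $\mathfrak h_{reg}$ be the set of $q\in\mathfrak h$ with $\alpha(q)\notin\Lambda$ for all roots. A Hamiltonian $\mathcal F$ on $\mathfrak h_{reg}\times\mathfrak h\times\mathfrak g$ generates the equations $\dot q=\partial_p\mathcal F$, $\dot p=-\partial_q\mathcal F$, $\dot\xi=[\xi,\partial_\xi\mathcal F]$. The momentum map is $J=-\Pi_{\mathfrak h}\xi$, and we set $\mathcal P=J^{-1}(0)$. The Lax operator is
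$$L(z)=p+\zeta(z)\Pi_{\mathfrak h}\xi+\sum_{\alpha\in\Delta}\Phi(\alpha(q),z)\,\xi_\alpha e_\alpha .$$
On $\mathcal P$ it satisfies $L(z+2\omega_i)=Ad_{e^{2\eta_iq}}L(z)$ and $L=\xi/z+L_0+O(z)$, where $\Pi_{\mathfrak h}L_0=p$.

We consider the Hamiltonians
$$\mathcal F=\sum_j\operatorname{Res}_{z=0}f_j(z)\,I_j(L(z)),\tag{2.1.1}$$
where the $I_j$ are invariant polynomials and the $f_j$ are elliptic functions. Every finite Laurent jet at $0$ is the jet of an elliptic function, so this class contains all the integrals of [LN]. The choice $I=\frac12(\cdot,\cdot)$, $f=-\wp'/2\wp=\zeta+O(z^3)$ gives the spin CM Hamiltonian
$$\mathcal H=\tfrac12(p,p)-\tfrac12\sum_{\alpha\in\Delta}\wp(\alpha(q))\,\xi_\alpha\xi_{-\alpha}.$$

Put $M=\sum_jf_j\nabla I_j(L)$. We quote the following from [L, Theorems 2.2.1(b) and 2.3.3, Proposition 5.1.3].

**Proposition 2.1.1.** *The flow of $\mathcal F$ preserves $\mathcal P$. On $\mathcal P$ we have $\dot q=\Pi_{\mathfrak h}\operatorname{Res}_{0}M$ and $\dot L=[L,B]$, where*
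$$B(z)=-\operatorname{Res}_{y=0}\Big(\zeta(z-y)\Pi_{\mathfrak h}M(y)+\sum_{\alpha}\Phi(\alpha(q),z-y)M_\alpha(y)e_\alpha\Big).\tag{2.1.2}$$

For $\mathcal F=\mathcal H$ this gives $B=-\zeta L+\sum_\alpha\partial_x\Phi(\alpha(q),z)\xi_\alpha e_\alpha$.

Let $\widehat\Lambda$ be the lattice of those $\gamma\in\mathfrak h$ with $\mu(\gamma)\in\Lambda$ for all weights $\mu$. The group $\widehat N=N(H)\ltimes\widehat\Lambda$ acts by Poisson maps: $N(H)$ acts on $q,p,\xi$ by $Ad$, and $\widehat\Lambda$ translates $q$. An element of $N(H)$ conjugates $L$. An element of $\widehat\Lambda$ replaces $L$ by $Ad_{e^{z\gamma'}}L$ for some $\gamma'\in\mathfrak h$. Hence $\mathcal F$ is $\widehat N$-invariant, and $\widehat N$ maps solutions to solutions.

### 2.2. Lax triples and the associated linear problem

A *time domain* is a simply connected Riemann surface $\mathcal D$ with a locally biholomorphic map to the $t$-plane and a base point over $t=0$. A superscript $0$ denotes the value at the base point.

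**Definition 2.2.1.** A *Lax triple* on $\mathcal D$ consists of $n\times n$ matrices $x(t)=\operatorname{diag}(x_j(t))$, $M(z,t)$ and $B(z,t)$. They are holomorphic in $t$ and meromorphic in $z$, with poles of bounded order in a fixed finite set modulo $\Lambda$. We require:

(L1) $M(z+2\omega_i)=e^{2\eta_ix}M(z)e^{-2\eta_ix}$ and $B(z+2\omega_i)=e^{2\eta_ix}B(z)e^{-2\eta_ix}-2\eta_i\dot x$;

(L2) $B$ is holomorphic on $\mathbb C\setminus\Lambda$, and $A=B+M$ is holomorphic at $z=0$;

(L3) $\dot M=[M,B]$.

A solution in $\mathcal P$ gives a Lax triple $(\rho(q),\rho(M),\rho(B))$ in every representation $\rho$, written in a weight basis. Indeed, (L1) and (L2) are read off from (2.1.2), whose kernels have the form $(z-y)^{-1}+O(1)$. Property (L3) follows from the equivariance of $\nabla I_j$.

Define $k_-(z,t)$ for $z\notin\Lambda$, and $k_+(z,t)$ for $z$ near $0$, by
$$\dot k_-=k_-B,\qquad \dot k_+=k_+A,\qquad k_\pm^0=1 .$$
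We write $k_+=(1+zk_1+O(z^2))\,k$, so that $k(t)=k_+(0,t)$.

**Lemma 2.2.2.** *We have*
$$e^{tM^0}=k_+k_-^{-1},\qquad k_-(z+2\omega_i)=e^{2\eta_ix^0}k_-(z)e^{-2\eta_ix(t)}.\tag{2.2.1}$$

*Proof.* By (L3), $k_-Mk_-^{-1}$ is constant, so $M^0k_-=k_-M$. Hence $e^{tM^0}k_-$ satisfies the equation for $k_+$. By (L1), both sides of the second identity satisfy the same linear equation in $t$. In both cases the initial values agree. $\square$

Thus $k_\pm$ are the factors in the factorization problem of [L, Section 5.2]. For $(u,t)\in\mathbb C^2$, let $\mathcal V(u,t)$ be the space of holomorphic maps $\psi:\mathbb C\setminus\Lambda\to\mathbb C^n$ such that $\psi(z+2\omega_i)=e^{2\eta_ix^0}\psi(z)$ and
$$\widehat\psi:=e^{u\zeta(z)+tM^0(z)}\psi$$
has at most a simple pole at $0$. This space depends only on the initial data.

**Proposition 2.2.3.** *Let $t\in\mathcal D$ and $u\in\mathbb C$. The columns of*
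$$k_-(z,t)\,e^{-u\zeta(z)}\,\sigma(z+u+x(t))/\sigma(z)\tag{2.2.2}$$
*form a basis of $\mathcal V(u,t)$. In this basis the map $\psi\mapsto\operatorname{Res}_0\widehat\psi$ has matrix $k\,\sigma(u+x)$. When this matrix is invertible, the unique matrix $\Psi$ with columns in $\mathcal V(u,t)$ and $\operatorname{Res}_0\widehat\Psi=1$ is*
$$\Psi=k_-\,e^{-u\zeta(z)}\,\Phi(u+x,z)\,k^{-1}.\tag{2.2.3}$$
*Moreover $\widehat\Psi=z^{-1}+Z+O(z)$, where*
$$Z(u,t)=k\,\zeta(u+x)\,k^{-1}+k_1 .\tag{2.2.4}$$

*Proof.* Put $\chi=e^{u\zeta}k_-^{-1}\psi$. Near $0$ it equals $k_+^{-1}\widehat\psi$. By (2.2.1), $\psi\in\mathcal V(u,t)$ exactly when each $\chi_j$ has multipliers $e^{2\eta_i(u+x_j)}$ and no singularities other than simple poles on $\Lambda$. Such functions are the sections of a line bundle of degree one on $\Sigma$. They are therefore the multiples of $\sigma(z+u+x_j)/\sigma(z)$. The remaining assertions follow from $\widehat\Psi=k_+\Phi(u+x,z)k^{-1}$. $\square$

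## 3. Solution of the linear problem in theta functions

Fix a Lax triple. The constructions in this section use only $x^0$ and $M^0$, on which we make no further assumption.

### 3.1. The spectral curve and the linear conditions

Put $T(z)=\sigma(z+x^0)/\sigma(z)$. The entries of $\widetilde M=T^{-1}M^0T$ lie in the field $K$ of elliptic functions. Factor its characteristic polynomial into irreducibles over $K$:
$$\det(w-\widetilde M)=\prod_aR_a(w)^{n_a}.$$
Let $C_a$ be the compact Riemann surface with function field $K[w]/(R_a)$. Let $C$ be the disjoint union of $n_a$ copies of $C_a$, taken over all $a$. Then $C$ is smooth, the projection $\pi:C\to\Sigma$ has degree $n$, and $w$ is a meromorphic function on $C$.

Over the function field of $C_a$, the generalized eigenspace of $\widetilde M$ for the eigenvalue $w$ has dimension $n_a$. Choose a Jordan basis of it, and assign one basis vector to each copy of $C_a$. This defines a meromorphic map $v:C\to\mathbb C^n$. On each copy, $(\widetilde M-w)v$ is either zero or the vector assigned to another copy, which we call the *successor*. For all but finitely many $z\in\Sigma$, the vectors $v(P)$ with $\pi(P)=z$ form a basis of $\mathbb C^n$.

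Let $\mathcal E$ be the degree zero vector bundle on $\Sigma$ whose sections are the vector functions with multipliers $e^{2\eta_ix^0}$. Let $\mathcal E'\supset\mathcal E$ be the sheaf of sections with at most a simple pole at $0$. The formula
$$(\iota\varphi)(z)=T(z)\sum_{\pi(P)=z}\varphi(P)\,v(P)$$
identifies meromorphic functions on $\pi^{-1}(O)$ with meromorphic sections of $\mathcal E$ over $O$, for every open $O\subset\Sigma$. Its inverse is given by the dual basis. We have
$$M^0\,\iota\varphi=\iota\big((w+S)\varphi\big),\tag{3.1.1}$$
where $S$ moves the function on each copy to the successor, and kills it if there is none. The operator $S$ is nilpotent and commutes with $w$.

Choose an effective divisor $D_0$ on $\Sigma$, and put $D=\pi^*D_0$ and $\mathcal G=\iota(\pi_*\mathcal O(D))$. We take $D_0$ so large that $\mathcal G\supset\mathcal E'$ and $\deg D|_X\ge2g_X$ on each component $X$ of $C$, where $g_X$ is the genus. Note that $S$ preserves $\mathcal O(D)$. Put
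$$r_X=\deg D|_X+1-g_X,\qquad d=\sum_Xr_X .$$
Since $\chi(\mathcal G)=d$ and $\chi(\mathcal E')=n$, the torsion sheaf $\mathcal G/\mathcal E'$ has length $d-n$.

Let $\mathcal B(u,t)$ be the space of sections $\varphi$ of $\mathcal O(D)$ over $C\setminus\pi^{-1}(0)$ for which $\widehat\varphi=e^{u\zeta(z)+tw}\varphi$ extends to a section of $\mathcal O(D)$ near $\pi^{-1}(0)$. It is the direct sum of spaces $\mathcal B_X(u,t)$. Regluing by an exponential does not change the degree of a line bundle. By Riemann–Roch, $\dim\mathcal B_X(u,t)=r_X$ for all $(u,t)$.

For $\varphi\in\mathcal B(u,t)$ and $\psi=\iota\varphi$, formula (3.1.1) gives
$$\widehat\psi=\iota(e^{tS}\widehat\varphi).\tag{3.1.2}$$
So $\psi$ is a section of $\mathcal G$ away from $0$, and $\widehat\psi$ is a section of $\mathcal G$ near $0$.

A section of $\mathcal G$ lies in $\mathcal E'$ exactly when finitely many Laurent coefficients of its components vanish. Among these coefficients choose $d-n$ that form a basis of the dual of $\mathcal G/\mathcal E'$. Apply those based at $0$ to $\widehat\psi$, and the others to $\psi$. This defines linear functionals $\ell_{n+1},\dots,\ell_d$ on $\mathcal B(u,t)$. For $1\le i\le n$, let $\ell_i(\varphi)$ and $\ell_i'(\varphi)$ be the coefficients of $z^{-1}$ and $z^0$ in $\widehat\psi_i$.

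**Lemma 3.1.1.** *For all $(u,t)$, the map $\iota$ is an isomorphism from the common kernel of $\ell_{n+1},\dots,\ell_d$ onto $\mathcal V(u,t)$.*

*Proof.* The map is injective, and it sends the kernel into $\mathcal V(u,t)$ by construction. Conversely, let $\psi\in\mathcal V(u,t)$ and $\varphi=\iota^{-1}\psi$. Since $\mathcal E'\subset\mathcal G$, the function $\varphi$ is a section of $\mathcal O(D)$ away from $\pi^{-1}(0)$. Near $\pi^{-1}(0)$, the function $\widehat\varphi=e^{-tS}\iota^{-1}\widehat\psi$ is a section of $\mathcal O(D)$ too. Thus $\varphi\in\mathcal B(u,t)$, and it lies in the kernel. $\square$

### 3.2. The tau function

Fix a component $X$, and write $g=g_X$, $r=r_X$ and $D$ for $D|_X$. Choose a canonical homology basis, and let $\theta$, $\mathcal A$ and $\mathcal K$ be the theta function, the Abel map and the vector of Riemann constants. We use Riemann's theorem in the following form. If $\Gamma$ is effective of degree $g$ and $h^0(\Gamma)=1$, then $\theta(\mathcal A(P)-\mathcal A(\Gamma)-\mathcal K)$ has zero divisor $\Gamma$.

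Let $d\Omega_1,d\Omega_2$ be the differentials with zero $a$-periods that are holomorphic off $\pi^{-1}(0)$ and for which $d\Omega_1+d\zeta$ and $d\Omega_2+dw$ are holomorphic near $\pi^{-1}(0)$. Let $2\pi iU_1$ and $2\pi iU_2$ be their vectors of $b$-periods. Choose a basis $h_1,\dots,h_r$ of $H^0(X,\mathcal O(D))$. With $\mathbf a=\sum_j\mathcal A(P_j)-\mathcal A(D)-\mathcal K$, define
$$F_X(P_1,\dots,P_r)=\det\big(h_i(P_j)\big)\,\frac{\theta(\mathbf a+uU_1+tU_2)}{\theta(\mathbf a)}\,\exp\sum_{j=1}^r\big(u\Omega_1(P_j)+t\Omega_2(P_j)\big).\tag{3.2.1}$$
The integrals $\mathcal A(P_j)$ and $\Omega_i(P_j)$ are taken along the same path.

**Lemma 3.2.1.** *For every $(u,t)$ there is a basis $\varphi_1,\dots,\varphi_r$ of $\mathcal B_X(u,t)$ with $F_X=\det(\varphi_i(P_j))$. Locally it can be chosen holomorphic in $(u,t)$.*

*Proof.* By the quasi-periodicity of $\theta$, the function $F_X$ is single valued. It is clearly alternating.

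Fix generic $P_2,\dots,P_r$. As a function of $P_1$, $\det(h_i(P_j))$ has divisor $-D+P_2+\dots+P_r+\Gamma$, where $\Gamma$ is effective of degree $g$ and $h^0(\Gamma)=1$. By the theorems of Abel and Riemann, $\Gamma$ is the zero divisor of $\theta(\mathbf a)$. Hence $F_X(\cdot,P_2,\dots,P_r)$ lies in $\mathcal B_X(u,t)$ and vanishes at $P_2,\dots,P_r$.

The elements of $\mathcal B_X(u,t)$ with these zeros form a line. So for any basis $\varphi_i$, the ratio $F_X/\det(\varphi_i(P_j))$ is independent of $P_1$, and by symmetry it is constant. The constant is nonzero, because $r\ge g$ and $\mathbf a$ therefore runs through the whole Jacobian.

Finally, choose a generic tuple $Q=(Q_1,\dots,Q_r)$ with $F_X(Q)\ne0$ at the given $(u,t)$. Replacing $Q_i$ by $P$ in $F_X(Q)$ and dividing by $F_X(Q)$ gives functions $\varphi_i(P)$ with $\varphi_i(Q_j)=\delta_{ij}$. They form a holomorphic local basis. Multiplying $\varphi_1$ by $F_X(Q)$ normalizes it as required. $\square$

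Order the components and put these bases together to form a basis $\varphi_1,\dots,\varphi_d$ of $\mathcal B(u,t)$. Define $\tau=\det(\ell_j(\varphi_i))$. Laplace expansion gives a formula free of the choice of basis:
$$\tau(u,t)=\sum_{(E_X)}\pm\prod_X\Big(\bigotimes_{j\in E_X}\ell_j\Big)F_X .\tag{3.2.2}$$
The sum is over the partitions of $\{1,\dots,d\}$ into sets $E_X$ of size $r_X$, and the sign is that of the shuffle. The functionals act on the successive variables of $F_X$.

For $i,j\le n$, define $\tau_{ij}$ by replacing $\ell_j$ with $\ell_i'$ in (3.2.2). Define $\tau_{ij}^z$ by replacing $\ell_j$ with the evaluation $\varphi\mapsto(\iota\varphi)_i(z)$ at a generic point $z$.

**Theorem 3.2.2.** (a) *The functions $\tau$ and $\tau_{ij}$ are finite sums of terms*
$$R(u,t)\,e^{au+bt}\prod_X(\partial^{\nu_X}\theta_X)\big(uU_1^X+tU_2^X+c_X\big),$$
*where $R$ is a polynomial and $a,b,c_X$ are constants. They are entire and bounded by $\exp\big(c(1+|u|^2+|t|^2)\big)$ for some $c$.*

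(b) *For $t\in\mathcal D$, the quotient $\tau(u,t)\big/\prod_j\sigma(u+x_j(t))$ is an entire function of $u$ without zeros.*

(c) *For $t\in\mathcal D$, the matrices (2.2.3) and (2.2.4) are given by $\Psi_{ij}=\tau^z_{ij}/\tau$ and $Z_{ij}=\tau_{ij}/\tau$.*

*Proof.* (a) By (3.1.2), each functional is a finite linear combination of Laurent coefficients of $\varphi$ or $\widehat\varphi$ at points of $C$, with coefficients polynomial in $t$. The factors of $F_X$ that depend on $(u,t)$ are the theta function in the numerator and the exponentials. These are holomorphic at the points in question, after multiplication by $e^{u\zeta+tw}$ at the points over $0$. Leibniz's rule gives the stated form. The bound follows from $|\partial^\nu\theta(y)|\le c\,e^{c|y|^2}$.

(b) Fix $t$ and work locally in $u$. Let $\beta_1,\dots,\beta_n\in\mathcal B(u,t)$ correspond under $\iota$ to the columns of (2.2.2). They are independent and holomorphic in $u$. Complete them to a holomorphic basis $\beta_1,\dots,\beta_d$. Up to a nonvanishing holomorphic factor, $\tau=\det(\ell_j(\beta_i))$.

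By Lemma 3.1.1, $\beta_1,\dots,\beta_n$ span the common kernel of $\ell_{n+1},\dots,\ell_d$. So the matrix is block triangular, and its block with $i,j>n$ is invertible. By Proposition 2.2.3, the other diagonal block has determinant $\det k\cdot\prod_j\sigma(u+x_j)$.

(c) The $j$-th column of $\Psi$ is $\iota\varphi$, where $\varphi$ solves $\ell_i(\varphi)=\delta_{ij}$ for $i=1,\dots,d$. Apply Cramer's rule. $\square$

**Corollary 3.2.3.** *Every $t_*\in\mathbb C$ is the centre of a disc with the following property. At any point of $\mathcal D$ over the punctured disc, the germ of each $x_j$ is a branch of a power series in some root $(t-t_*)^{1/m}$ that converges on the whole disc.*

*Proof.* Write $\tau=(t-t_*)^a\widetilde\tau$ with $\widetilde\tau(\cdot,t_*)\not\equiv0$. A closed period parallelogram contains finitely many zeros of $\widetilde\tau(\cdot,t_*)$. Use compactness and the Weierstrass preparation theorem. For $t$ in a small disc, all zeros of $\widetilde\tau(\cdot,t)$ near the parallelogram are roots of one monic polynomial in $u$ with holomorphic coefficients. On a smaller disc these roots are convergent Puiseux series. By Theorem 3.2.2(b), some $\Lambda$-translate of the germ $-x_j$ is one of them. $\square$

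## 4. The elliptic spin Calogero–Moser systems

### 4.1. Solution of the equations of motion

Fix a Hamiltonian (2.1.1) and any point $(q^0,p^0,\xi^0)\in\mathcal P$. Let $\mathcal D$ be a time domain on which the solution exists. The equations for $k_\pm$ now define maps into $G$. Since $[L,M]=0$, we have $\dot L=[L,A]$. Hence
$$L^0=Ad_{k_+}L,\qquad \xi^0=Ad_k\,\xi .\tag{4.1.1}$$

Let $\tau$, $\tau_{ij}$ and $Z=(\tau_{ij}/\tau)$ be the functions of Section 3 for the adjoint representation. Define
$$\delta(t)=\partial_u^N\tau(0,t),\qquad \Pi(t)=\frac{N}{\delta(t)}\Big(\partial_u^{N-1}\tau_{ij}(0,t)\Big)_{i,j}.$$
The function $\delta$ is entire.

**Theorem 4.1.1.** *Let $\mathfrak g$ be any simple Lie algebra and $(q^0,p^0,\xi^0)$ any point of $\mathcal P$. Then the following hold on $\mathcal D$.*

(a) *We have $\delta(t)\neq0$, and $\Pi(t)=Ad_k\,\Pi_{\mathfrak h}\,Ad_k^{-1}$. In particular, the image of $\Pi(t)$ is a Cartan subalgebra.*

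(b) *Let $c(t)\in G$ be any holomorphic map with $c^0=1$ and $Ad_{c(t)}\mathfrak h=\operatorname{Im}\Pi(t)$. Then, for all $y\in\mathfrak h$ and all $u$ with $\tau(u,t)\ne0$,*
$$\wp(u+ad\,q(t))=-Ad_c^{-1}\;\partial_uZ(u,t)\;Ad_c,\tag{4.1.2}$$
$$(p(t),y)=\operatorname{tr}\Big(ad(Ad_c\,y)\,\big(ad\,L_0^0+[ad\,\xi^0,Z(u,t)]\big)\Big),\tag{4.1.3}$$
$$\xi(t)=Ad_{(ch)^{-1}}\,\xi^0,\qquad h(t)=\exp\int_0^t\Pi_{\mathfrak h}\big(A(0)-c^{-1}\dot c\big)\,dt .\tag{4.1.4}$$
*The term $\Pi_{\mathfrak h}A(0)$ may be evaluated at $(q,p,Ad_{c^{-1}}\xi^0)$. It vanishes for $\mathcal F=\mathcal H$.*

(c) *For any representation $\rho$, the zeros in $u$ of its tau function are the points $-\mu(q(t))+\Lambda$, where $\mu$ runs through the weights with their multiplicities. The factors in (2.2.1) are given by*
$$\rho(k_-)=\Psi\,\rho(ch)\,e^{u\zeta(z)}\,\Phi(u+\rho(q),z)^{-1},\qquad k_+=e^{tM^0}k_- .$$

*Proof.* By Theorem 3.2.2(b), $\tau$ is a nonvanishing multiple of $\sigma(u)^N\prod_\alpha\sigma(u+\alpha(q))$. Since $q\in\mathfrak h_{reg}$, it vanishes at $u=0$ to order exactly $N$. By (2.2.4), $Z$ has a simple pole at $u=0$ with residue $Ad_k\Pi_{\mathfrak h}Ad_k^{-1}$. Comparing leading terms in $\tau_{ij}=Z_{ij}\tau$ proves (a).

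It follows that $h=c^{-1}k$ lies in $N(H)$, and by continuity in $H$. Differentiating (2.2.4) in $u$ gives (4.1.2).

For (4.1.3), regard all quantities as matrices in the adjoint representation. The constant term of (4.1.1) reads $L_0^0=kL_0k^{-1}+[k_1,\xi^0]$. Together with (2.2.4), this gives
$$L^0_0+[\xi^0,Z]=k\big(L_0+[\xi,\zeta(u+x)]\big)k^{-1}.$$
Multiply by $k\,(ad\,y)\,k^{-1}=ad(Ad_cy)$ and take the trace. The commutator on the right contributes nothing, because $ad\,y$ commutes with $x$. The remaining term is $(y,L_0)=(y,p)$.

Formula (4.1.4) follows from (4.1.1) and the $\mathfrak h$-component of $k^{-1}\dot k=A(0)$. Since $A$ is $H$-equivariant, $\Pi_{\mathfrak h}A(0)$ is $H$-invariant. For $\mathcal H$ we have $A(0)=-\sum_\alpha\wp(\alpha(q))\xi_\alpha e_\alpha$, which has no $\mathfrak h$-component.

Part (c) is Theorem 3.2.2 combined with (2.2.3). $\square$

Formula (4.1.2) determines $q(t)$ unambiguously. Its diagonal entry at $e_\alpha$ has its poles at $u\in-\alpha(q(t))+\Lambda$, and continuity selects the representative.

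**Corollary 4.1.2.** *The solution of the reduced system on $\mathcal P/H$ is the class of $(q(t),p(t),Ad_{c(t)^{-1}}\xi^0)$, with $q$ and $p$ given by (4.1.2) and (4.1.3). No quadrature is needed.*

**Remark 4.1.3.** It is asked in [L, Remark 5.2.8(b)] whether the general spin CM systems are connected with integrable PDEs. The matrix $Z$ provides such a connection. Take $\mathcal F=\mathcal H$ and any representation, and put $\mathcal Q=L_0^0+[\xi^0,Z]$. A matrix with columns in $\mathcal V(u,t)$ is determined by its residue when $\tau\neq0$. Expanding at $z=0$ therefore gives
$$L^0\Psi+\Psi_u\xi^0=\Psi\mathcal Q,\qquad \Psi_t-L^0\Psi_u=-\Psi\xi^0Z_u .$$
Cross-differentiation yields a matrix equation of nonlinear Schrödinger type,
$$\mathcal Q_t+\xi^0Z_{uu}\xi^0=\xi^0Z_u\mathcal Q-\mathcal QZ_u\xi^0 .$$
By (2.2.4), $Z_u$ is elliptic in $u$, with poles at the points $-\mu(q(t))$.

### 4.2. The solutions in complex time

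Let $\mathcal T$ be the zero set of $\delta$. It is discrete, since $\delta(0)\ne0$.

**Theorem 4.2.1.** *For every $\mathfrak g$, every Hamiltonian (2.1.1) and every initial point in $\mathcal P$, the following hold.*

(a) *The solution continues holomorphically in $\mathcal P$ along a path starting at $0$ if and only if the path avoids $\mathcal T$.*

(b) *Any two branches of the solution at the same point differ by an element of $\widehat N$.*

(c) *Consider a branch near $t_*\in\mathcal T$. There is an integer $m$, the order of an element of $W$, such that $q$ is holomorphic and $p$ is meromorphic in $(t-t_*)^{1/m}$. Moreover $\xi=Ad_{h(t)}\widetilde\xi$, where $\widetilde\xi$ is meromorphic in $(t-t_*)^{1/m}$ and $h(t)\in H$.*

(d) *The number of points of $\mathcal T$ in $|t|\le R$ is $O(R^2)$.*

*Proof.* Let $\mathcal O\subset\operatorname{End}(\mathfrak g)$ be the $G$-orbit of $\Pi_{\mathfrak h}$. The stabilizer is $N(H)$. As $H$ fixes $\Pi_{\mathfrak h}$, its orbit under a Borel subgroup is an orbit of a unipotent group, and so is closed by the Kostant–Rosenlicht theorem. The flag variety is complete, so $\mathcal O\simeq G/N(H)$ is closed as well.

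(a) Necessity is Theorem 4.1.1(a). For sufficiency, suppose the solution has been continued along a path up to, but not including, a point $t_*\notin\mathcal T$. Take points $t_j\to t_*$ along the path.

The matrices $\Pi(t_j)\in\mathcal O$ converge to $\Pi(t_*)$, which lies in $\mathcal O$ because $\mathcal O$ is closed. So there are $\nu_j\in N(H)$ such that $k(t_j)\nu_j$ converges in $G$. By (4.1.1), $Ad_{\nu_j}^{-1}\xi(t_j)$ converges. Choose $u$ with $\tau(u,t_*)\ne0$. Formula (4.1.3), with $c=k$, shows that $Ad_{\nu_j}^{-1}p(t_j)$ converges.

Since $\delta(t_*)\ne0$, Hurwitz's theorem gives $\varepsilon>0$ such that $\tau(\cdot,t_j)$ has at most $N$ zeros in $|u|<\varepsilon$ for large $j$. The factor $\sigma(u)^N$ accounts for all of them. Hence each $\alpha(q(t_j))$ is at distance at least $\varepsilon$ from $\Lambda$.

As $\mathfrak h/\widehat\Lambda$ is compact, the points $(q,p,\xi)(t_j)$ lie in the $\widehat N$-orbit of a compact subset of $\mathcal P$. The solutions through them therefore exist on discs of a fixed radius. Thus the solution continues past $t_*$.

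(b) Mark a second branch at the same $t$ by primes. The matrix $\Pi(t)$ is single valued, so $k'=k\nu$ with $\nu\in N(H)$. Then (4.1.1) and (4.1.3) give $\xi'=Ad_\nu^{-1}\xi$ and $p'=Ad_\nu^{-1}p$.

In every representation $\rho$, the matrix $\partial_uZ$ is single valued. By (2.2.4), $\wp(u+\rho(q'))=\wp(u+\rho(Ad_\nu^{-1}q))$ for all $u$. Hence $q'-Ad_\nu^{-1}q\in\widehat\Lambda$. So an element of $\widehat N$ relates the two branches at $t$. By uniqueness of solutions, it relates them identically.

(c) One turn around $t_*$ multiplies $k$ on the right by an element of $N(H)$, whose class $\mathsf w\in W$ is constant. Let $m$ be the order of $\mathsf w$. After $m$ turns, $k$ is multiplied by an element of $H$, and $q$ is translated by an element of $\widehat\Lambda$. By Corollary 3.2.3, $q$ is bounded and finitely valued near $t_*$. So the translation is zero, and $q$ is holomorphic in $(t-t_*)^{1/m}$.

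For $y\in\mathfrak h$, the function $Ad_ky$ is single valued in $(t-t_*)^{1/m}$. Let $\lambda$ be a linear form on $\mathfrak g$. Then $\lambda(Ad_ky)$ is a root of the monic polynomial
$$\prod_{\mathsf v\in W}\big(X-\lambda(Ad_k\,\mathsf vy)\big).$$
Its coefficients are regular functions on $G/N(H)\simeq\mathcal O$. They are thus polynomials in the entries of $\Pi(t)$, and are meromorphic at $t_*$. It follows that $Ad_ky$ is meromorphic in $(t-t_*)^{1/m}$. By (4.1.3), so is $p$.

Now take $y$ regular, so that its orbit is $G/H$. The bundle $G\to G/H$ is Zariski locally trivial. Therefore $k=\widetilde k\,h^{-1}$, with $\widetilde k$ meromorphic in $(t-t_*)^{1/m}$ and $h(t)\in H$. Put $\widetilde\xi=Ad_{\widetilde k}^{-1}\xi^0$.

(d) Theorem 3.2.2(a) and Cauchy's estimate give $\log|\delta(t)|\le c(1+|t|^2)$. Apply Jensen's formula. $\square$

**Corollary 4.2.2.** *Let $\phi$ be an $\widehat N$-invariant polynomial in $(p,\xi)$ whose coefficients are meromorphic on $\mathfrak h$ and holomorphic on $\mathfrak h_{reg}$. Along every solution in $\mathcal P$, $\phi$ is a meromorphic function on the whole $t$-plane, with poles only in $\mathcal T$.*

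*Proof.* By (a) and (b), it is single valued and holomorphic off $\mathcal T$. By (c), it is meromorphic at the points of $\mathcal T$. $\square$

**Remark 4.2.3.** (a) The bound $O(R^2)$ is attained, and a singular time need not be a collision. For $\mathcal H$ on $sl(3,\mathbb C)$, take $q_1-q_2=\omega_1$, $q_2-q_3=\omega_2$, $p=0$ and $\xi$ skew-symmetric. Then $\wp'(\alpha(q))=0$ for all roots, so $q$ stays at rest. The spin obeys the equations of the asymmetric Euler top, whose general solution has a doubly periodic set of poles.

(b) If $N\ge2$, Theorem 4.2.1(c) fails for $\mathcal H$ on every nonzero level of $J$. Take $\xi$ in the positive Borel subalgebra with $\Pi_{\mathfrak h}\xi\neq0$. It stays there, and $q$ is linear in $t$. Write $c_\alpha=\alpha(\Pi_{\mathfrak h}\xi)$ and $\wp_\alpha=\wp(\alpha(q))$. Choose adjacent simple roots $\alpha,\beta$ with $c_\alpha\neq0$, and let $[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$. The $H$-invariant function $s=\xi_{\alpha+\beta}/(\xi_\alpha\xi_\beta)$ satisfies
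$$\dot s=\big(c_\alpha\wp_\alpha+c_\beta\wp_\beta-(c_\alpha+c_\beta)\wp_{\alpha+\beta}\big)s+N_{\alpha\beta}(\wp_\alpha-\wp_\beta).$$
Choose the line $q(t)$ so that at $t_*$ it meets the wall $\alpha(q)=0$ and no other wall. The coefficient of $s$ then has a double pole at $t_*$. The difference of two distinct solutions has an essential singularity there, so they cannot both be meromorphic in a root of $t-t_*$.

## 5. The spinless elliptic Calogero–Moser systems

Let $\kappa_\alpha$ be $W$-invariant constants, and consider on $\mathfrak h_{reg}\times\mathfrak h$ the Hamiltonian
$$\mathcal H_{CM}=\tfrac12(p,p)-\sum_{\alpha\in\Delta}\frac{\kappa_\alpha^2}{(\alpha,\alpha)}\,\wp(\alpha(q)).$$
Let $O$ be a finite $W$-stable set of regular weights that generates the weight lattice. Define matrices $L$ and $Y$, indexed by $O$, whose nonzero entries are
$$L_{\mu\mu}=\mu(p),\qquad L_{\mu,s_\alpha\mu}=\kappa_\alpha\,m\,\Phi(\alpha(q),mz),\qquad Y_{\mu,s_\alpha\mu}=\kappa_\alpha\,\partial_x\Phi(\alpha(q),mz).$$
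Here $\alpha$ is a positive root and $m=\mu(\alpha^\vee)$.

Bordner, Corrigan and Sasaki [BCS, Section 4] proved that $\dot L=[L,Y]$ along the solutions of $\mathcal H_{CM}$. In their notation, $\kappa_\alpha=ig_{|\alpha|}$ and the spectral parameter is $-z$. See [HM] for the geometry of this Lax pair.

We now turn it into a Lax triple. Put $x=\operatorname{diag}(\mu(q))$. The quasi-periodicity of $\Phi$ shows that $L$ satisfies the first relation in (L1), and that
$$Y(z+2\omega_i)=e^{2\eta_ix}\big(Y+2\eta_i(L-\dot x)\big)e^{-2\eta_ix}.$$
The poles of $L$ and $Y$ are simple and lie at finitely many torsion points $z_0$ of $\Sigma$. Let $\eta$ be the $\mathbb Q$-linear function on $\Lambda\otimes\mathbb Q$ with $\eta(2\omega_i)=2\eta_i$. Differentiate the identity $\Phi(x,y+\lambda)=e^{\eta(\lambda)x}\Phi(x,y)$, $\lambda\in\Lambda$, with respect to $x$. This shows that $Y-\eta(z_0)L$ is holomorphic at $z_0$.

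Choose a polynomial $b$ in $\wp,\wp'$ with $b(z_0)=\zeta(z_0)-\eta(z_0)$ at each such $z_0\notin\Lambda$. Set
$$B=Y-(\zeta-b)L,\qquad M=\Big(-\frac{\wp'}{2\wp}-b\Big)L .$$
Then $(x,M,B)$ is a Lax triple. Writing $\widehat{\mathsf w}$ for the permutation matrix of $\mathsf w\in W$, we have
$$A(0)=Y(0)=-\sum_{\alpha>0}\kappa_\alpha\wp(\alpha(q))\,\widehat s_\alpha .\tag{5.1}$$
Let $\tau$ be the tau function (3.2.2) of this triple.

**Theorem 5.1.** *For every reduced irreducible root system, all couplings and all initial data, the following hold.*

(a) *The zeros of $\tau(\cdot,t)$ are the points $-\mu(q(t))+\Lambda$ with $\mu\in O$.*

(b) *The solution continues along every path avoiding a discrete set $\mathcal T\subset\mathbb C$. At the points of $\mathcal T$, $q$ is given by convergent Puiseux series. Any two branches differ by an element of $W\ltimes\widehat\Lambda$.*

(c) *Let $\phi$ be a $W\ltimes\widehat\Lambda$-invariant meromorphic function on $\mathfrak h$ whose polar set does not contain the trajectory. Then $\phi(q(t))$ is meromorphic on the whole $t$-plane.*

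*Proof.* Part (a) is Theorem 3.2.2(b).

For (b), consider two branches at the same $t$. By (5.1), $k$ and $k'$ lie in the algebra spanned by the matrices $\widehat{\mathsf w}$. So $k^{-1}k'=\sum_{\mathsf w}c_{\mathsf w}\widehat{\mathsf w}$, and some $c_{\mathsf w}$ is nonzero. Since $\partial_uZ$ is single valued,
$$\wp(u+x)\,k^{-1}k'=k^{-1}k'\,\wp(u+x').$$
The group $W$ acts freely on $O$, so the $(\mathsf w\mu,\mu)$ entry of $k^{-1}k'$ is $c_{\mathsf w}$. Hence $\mu(q'-\mathsf w^{-1}q)\in\Lambda$ for all $\mu\in O$, that is, $q'-\mathsf w^{-1}q\in\widehat\Lambda$. The group $W\ltimes\widehat\Lambda$ is countable, so by the identity theorem one element works for all nearby $t$.

Let $\mathcal U\subset\mathbb C$ be the open set of points reached by some branch. All branches are related by symmetries, so each of them continues along every path in $\mathcal U$.

Let $t_*\in\overline{\mathcal U}$. By Corollary 3.2.3, some branch of $q$ is a Puiseux series on a disc about $t_*$. The function $\prod_\alpha\sigma(\alpha(q))$ has isolated zeros on this disc, and away from them and $t_*$ the equations of motion persist. So $\mathcal U$ contains the disc minus a discrete set. It follows that $\overline{\mathcal U}=\mathbb C$ and that $\mathcal T=\mathbb C\setminus\mathcal U$ is discrete. This proves (b).

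Part (c) follows from (b), as in Corollary 4.2.2. $\square$

Part (a) determines the motion, because $O$ spans $\mathfrak h^*$. Near $t=0$, the zero $-\mu(q(t))$ is the one issuing from $-\mu(q^0)$. If several distinct zeros issue from that point, finitely many Taylor coefficients computed from the equations of motion tell them apart.
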